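\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}
\def\e{{\mathbf e}}
\def\jj{{\mathbf j}}
\def\g{{\mathfrak g}}
\def\k{{\mathfrak k}}
\def\p{{\mathfrak p}}
\def\Wh{{\mathcal W}}
\def\Vm{{\mathbb V}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cH{{\mathcal H}}
\def\Mt{\widetilde{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
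\allowdisplaybreaks

\begin{document}
\title{The non-abelian Fourier coefficients of modular forms on quaternionic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Modular forms on the quaternionic exceptional groups, and on $\SO(4,n)$, have a Fourier expansion along a Heisenberg group. Pollack determined the abelian terms of this expansion. We determine the non-abelian terms, in every weight and level. They are built from a sequence of nearly holomorphic modular forms on the tube domain of the Levi subgroup. This sequence gives rise to holomorphic modular forms, whose Fourier coefficients are finite sums of the abelian coefficients against Gegenbauer polynomials. For example, a modular form of weight $\ell$ on $E_8$ produces holomorphic modular forms of weights $\ell-4,\ell-3,\ldots$ on $E_7$. As applications, we prove that the non-abelian terms of a cusp form lie in the cuspidal spectrum of the Jacobi group, that algebraicity passes between the abelian and non-abelian terms, and that the first Fourier--Jacobi coefficient of the next-to-minimal modular form on $E_8$ is given by Kim's modular form of weight $4$.
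\end{abstract}
\maketitle

\section{Introduction} The quaternionic exceptional groups have no hermitian structure, but by work of Gross--Wallach \cite{GW} and Gan--Gross--Savin \cite{GGS} they have a good notion of \emph{modular forms}. The natural Fourier expansion of such a form $\varphi$ is taken along a Heisenberg group $U$. Expanding first along the center of $U$ gives
\[\varphi = \varphi^0 + \sum_{m \in \Q^\times}\varphi^m.\]
Pollack \cite{pollackQDS} proved that the abelian term $\varphi^0$ is, apart from the constant term, a series of $K$-Bessel functions with scalar coefficients $a_\omega$. In \cite{pollackSO} he developed a parallel theory on $\SO(3,n+1)$ as a model for the exceptional groups, and observed that the model is easier above all because its unipotent group is abelian.

The purpose of this paper is to determine the terms $\varphi^m$ with $m \neq 0$, which are the part of the theory that the model does not see. Specifically, we
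\begin{enumerate}
\item solve the differential equations satisfied by $\varphi^m$, and find that it gives rise to an infinite sequence of \emph{holomorphic} modular forms on the Levi subgroup of the Heisenberg parabolic;
\item compute the Fourier expansions of these holomorphic modular forms from the $a_\omega$.
\end{enumerate}

We state the result first on $E_8$ in level one. Let $J_0$ be the standard lattice in the exceptional Jordan algebra $J$, with cubic norm $N$, and write $\e(x) = e^{2\pi i x}$. The Fourier coefficients $a(\omega)$ of a level one modular form are indexed by $\omega \in \Z \oplus J_0 \oplus J_0 \oplus \Z$. For a parameter $\lambda$ and an integer $k \geq 0$, put
\begin{equation}\label{eqn:Pk}
P_k(d,x) = \sum_{0 \leq r \leq k/2} b_{k,r}\frac{(-x)^r d^{k-2r}}{(k-2r)!}, \qquad b_{k,r} = \frac{1}{r!}\prod_{r < i \leq k/2}(\lambda+k-i).
\end{equation}
These are Gegenbauer polynomials: $(1-d\epsilon+x\epsilon^2)^{-\lambda} = \sum_k (\lambda)_{\lceil k/2\rceil}P_k(d,x)\epsilon^k$.

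\begin{theorem}\label{thm:introE8} Let $\varphi$ be a modular form of weight $\ell$ and level one on quaternionic $E_8$, and take $\lambda = \ell-13$. For every $k \geq 0$, the series
\[\Phi_k(\tau) = \sum_{T \in J_0,\ T \geq 0}\Bigg(\sum_{d \in \Z,\ d^2 \leq 4N(T)} a(1,0,-T,d)\,P_k(d,N(T))\Bigg)\e((T,\tau))\]
is a holomorphic modular form of weight $\ell-4+k$ for $E_7(\Z)$. It is a cusp form if $\varphi$ is.\end{theorem}

This is a special case of a theorem valid for all the groups $G_J$ of \cite{pollackQDS}, where $J$ is any rational cubic norm structure with positive definite trace form. Denote by $M$ the simply connected cover of the derived group of the Heisenberg Levi subgroup. In the exceptional cases the data are as follows.
\[\begin{array}{c|ccccc}
G_J & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
M(\R) & \SL_2(\R) & \Sp_6(\R) & \SU(3,3) & \mathrm{Spin}^*(12) & E_{7,3}\\
\lambda & \ell & \ell-5/2 & \ell-4 & \ell-7 & \ell-13\\
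\text{weight of }\Phi_k & 3(\ell+k)+1 & \ell+k-1/2 & \ell+k-1 & \ell+k-2 & \ell+k-4
\end{array}\]

\begin{theorem}\label{thm:introMain} Let $\varphi$ be a modular form on $G_J$ of weight $\ell \geq 1$ and any level, let $m > 0$, and take $\lambda = \ell - (\dim J-1)/2$.
\begin{enumerate}
\item The term $\varphi^m$ is an explicit series in confluent hypergeometric functions, theta functions, and derivatives of nearly holomorphic modular forms $f_0,f_1,\ldots$ on $M$.
\item Explicit combinations of derivatives of the $f_k$ are holomorphic modular forms $\Phi_k$. The $T$-th Fourier coefficient of $\Phi_k$ is a finite sum of values of the $a_{(m,0,-T,d)}$, weighted by $P_k(d,N(T)/m)$.
\item If $\lambda$ is not a negative integer, each $f_k$ is in turn a combination of derivatives of $\Phi_k,\Phi_{k-2},\ldots$.
\end{enumerate}
\end{theorem}

The precise statements are Theorems \ref{thm:hol} and \ref{thm:FJ}. The terms with $m<0$ are obtained by complex conjugation. The condition in part (3) holds for all discrete series weights, and for all weights on $G_2$ and $F_4$.

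\begin{corollary}\label{cor:introCusp} Suppose $\varphi$ is a cusp form. Then for every $m \neq 0$ the restriction of $\varphi^m$ to the Jacobi group $M \ltimes U$ lies in the cuspidal spectrum. If $\varphi \neq 0$, then for each $k \geq 0$ some $G_J(\A_f)$-translate of $\varphi$ produces a nonzero holomorphic cusp form $\Phi_k$.\end{corollary}

Corollary \ref{cor:introCusp} contradicts Theorem 1.5 of Narita's preprint \cite{narita}, which places $\varphi^m$ in the continuous spectrum. That theorem is deduced from a study of the same differential equations under a hypothesis of separation of variables. The solutions of moderate growth, which we describe in Theorem \ref{thm:local}, are infinite sums of separated terms whose radial factors depend on the Hermite degree. The hypothesis excludes them.

A second consequence is that the $a_\omega$ are algebraic if and only if all the $\Phi_k$ have algebraic Fourier coefficients (Corollary \ref{cor:alg}). Thus the algebraicity theorems of \cite{pollackSO, pollackETF, pollackAC}, which concern the abelian terms, extend to the non-abelian terms. Finally, in section \ref{sec:ntm} we show that for the next-to-minimal modular form of \cite{pollackSO}, the form $\Phi_0$ is a multiple of Kim's modular form of weight $4$ \cite{kim}, and the other $\Phi_k$ vanish.

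Let us indicate the relation to earlier work. It is known that $\varphi$ can be recovered from $\varphi^0$ by summing translates \cite{GGS, narita, pollackAC}, and we use the Weyl element that appears in this argument. Holomorphic Fourier--Jacobi coefficients along two \emph{other} maximal parabolic subgroups were found in \cite{JMNPR, mcglade, pollackAC}; these live on $\widetilde{\SL}_2$ and on groups $\SO(2,n)$. Expansions in Hermite and confluent hypergeometric functions occur for $\SU(2,1)$ in \cite{ishikawa}. Our passage from $f_k$ to $\Phi_k$ is modeled on the development coefficients of Jacobi forms \cite[section 3]{EZ}.

Several of the ideas come from string theory. The coordinates of subsection \ref{subsec:def} are the twistor coordinates of \cite{NPV}. A relation between non-abelian Fourier coefficients and topological wave functions was proposed in \cite{GNP, APP}. In agreement with this proposal, our equations \eqref{eqn:anomaly} have the shape of the holomorphic anomaly equations of \cite{BCOV}, whose connection with nearly holomorphic modular forms is explained in \cite{ABK}.

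\section{Notation}\label{sec:notation} This section fixes our conventions. We refer to \cite{pollackQDS} for the groups and to \cite{FK} for Jordan algebras and tube domains.

Let $J$ be a cubic norm structure over $\Q$ of dimension $n$, with norm $N$, adjoint $x \mapsto x^\#$, and positive definite trace form $(\,,\,)$. Put $x \times y = (x+y)^\#-x^\#-y^\#$. The tube domain $\cH_J$ consists of the $\tau = X+iY \in J(\C)$ with $Y>0$, and we abbreviate $i1_J$ to $i$. The space $W = \Q \oplus J \oplus J \oplus \Q$ carries the forms
\begin{align*}\langle (a,b,c,d),(a',b',c',d')\rangle &= ad'-(b,c')+(c,b')-da',\\ q(a,b,c,d) &= (ad-(b,c))^2+4aN(c)+4dN(b)-4(b^\#,c^\#).\end{align*}
Set $w_0 = (1,0,0,0)$ and $w_3 = (0,0,0,1)$, and let $\cX = \{(*,*,0,0)\}$ and $\cY = \{(0,0,*,*)\}$.

Let $G = G_J$ be the adjoint quaternionic group attached to $J$. Its Lie algebra has a grading $\g = \g_{-2}\oplus \cdots \oplus \g_2$ with $\g_1 = W$ and $\g_2 = \Q E$. We scale $E$ so that
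\[[w,w'] = \langle w',w\rangle E.\]
Let $B$ be the Killing form, and let $E^- \in \g_{-2}$ satisfy $B(E,E^-)=1$. The Heisenberg parabolic is $HU$, where $H$ has Lie algebra $\g_0$ and $U$ has Lie algebra $\g_1 \oplus \g_2$. The group $H$ acts on $W$ by similitudes, with multiplier $\nu$, and $a_t \in H$ denotes the scalar $t$. Let $M$ be the simply connected cover of the derived group of $H$. Its Lie algebra contains the maps
\[n_x(a,b,c,d) = (0,ax,b \times x,(c,x)), \qquad \bar n_y(a,b,c,d) = ((b,y),c\times y,dy,0),\]
with exponentials $n(x)$ and $\bar n(y)$. Put $r(\tau) = n(\tau)w_0 = (1,\tau,\tau^\#,N(\tau))$. Then
\begin{equation}\label{eqn:rr}\langle r(\tau),r(\tau')\rangle = N(\tau'-\tau), \qquad \text{and in particular } \langle r(i),r(-i)\rangle = 8i.\end{equation}
The connected group $M(\R)$ acts on $\cH_J$ through $h\,r(\tau) = j(h,\tau)r(h\tau)$. For $y>0$, the element $m_y$ acting on $W$ by $\mathrm{diag}(y^{-3/2},y^{-1/2},y^{1/2},y^{3/2})$ sends $\tau$ to $y\tau$. Let $K_M$ be the stabilizer of $i$, with character $\chi(\kappa) = j(\kappa,i)$. The complexified Lie algebra of $M$ is $\p^+ \oplus \k_M \oplus \p^-$, where $\p^-$ annihilates $r(i)$ and $\p^+$ annihilates $r(-i)$.

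Let $K$ be the maximal compact subgroup of $G(\R)^0$ fixed in \cite{pollackQDS}, and let $\g \otimes \C = \k \oplus \p$ be the Cartan decomposition. The algebra $\k$ has an ideal $\mathfrak{s} \simeq \mathfrak{sl}_2$ belonging to a long root, and $\p \simeq \C^2 \otimes W'$ with $\mathfrak{s}$ acting on the first factor and $\dim W' = 2n+2$. One has $G(\R)^0 = U(\R)\{a_t : t>0\}M(\R)K$.

Finally, $w_0$ is a long root vector. Let $\sigma \in G(\Q)$ be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in the root $\SL_2$ with raising operator $w_0$. For this $\SL_2$, the elements $w_3$ and $n_x$ have weight $-1$ and $(0,0,c,0)$ is invariant. Since $[w_0,w_3] = -E$ and $[w_0,n_x] = (0,-x,0,0)$, the map $\Ad(\sigma)$ acts by
\begin{equation}\label{eqn:sigma} E \mapsto w_3, \qquad w_3 \mapsto -E, \qquad (0,0,c,0) \mapsto (0,0,c,0), \qquad n_x \mapsto (0,-x,0,0).\end{equation}

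\section{Modular forms and their generalized Whittaker functions}\label{sec:local} We recall the definition of modular forms and their abelian Fourier coefficients. We then describe the generalized Whittaker functions on which the center of $U$ acts nontrivially.

\subsection{The differential equations}\label{subsec:def} Let $\mathcal{N}$ be the nilpotent cone of $\mathfrak{s}$. We realize the representation $\Vm_\ell = Sym^{2\ell}(\C^2)$ of $K$ as the dual of the space of homogeneous polynomial functions of degree $\ell$ on $\mathcal{N}$. If $F$ is a $\Vm_\ell$-valued function with $F(gk) = k^{-1}F(g)$, then $D_\ell F$ denotes the projection of its gradient from $\Vm_\ell \otimes \p^\vee$ to $Sym^{2\ell-1}(\C^2) \otimes W'$. We call $F$ \emph{quaternionic of weight $\ell$} if it has this equivariance and $D_\ell F = 0$. A \emph{modular form of weight $\ell \geq 1$} is a $\Vm_\ell$-valued automorphic form on $G(\A)$ that is quaternionic.

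\begin{lemma}\label{lem:conic} There is a positive multiple $\rho$ of $r(i)$ such that the elements $Y \in \mathcal{N}$ with $B(E,Y)=1$ are the
\[Y(\zeta) = \Ad(\exp \xi(\zeta))E^-, \qquad \xi(\zeta) = \zeta\rho-\zeta^{-1}\bar\rho, \qquad \zeta \in \C^\times.\]
\end{lemma}

Both this lemma and the next proposition are proved in subsection \ref{subsec:appD}. Restriction to the curve $Y(\zeta)$ identifies the polynomials of degree $\ell$ on $\mathcal{N}$ with the span of $\zeta^{-\ell},\ldots,\zeta^\ell$. We define the components of $F$ by
\[F_v(ua_th) = t^{-2\ell-2}F(ua_th)[\zeta^{-v}], \qquad u \in U(\R),\ t>0,\ h \in M(\R),\ |v| \leq \ell.\]
They determine $F$ on $G(\R)^0$, and are subject only to $F_v(g\kappa) = \chi(\kappa)^vF_v(g)$ for $\kappa \in K_M$. Elements of the complexified Lie algebras of $U$ and $M$ act on them by right differentiation. The following is the system of \cite[Theorem 7.3.1]{pollackQDS} in our normalization.

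\begin{proposition}\label{prop:D} One has $D_\ell F = 0$ if and only if, for all $R \in \p^+$ and $L \in \p^-$,
\begin{align*}
(t\partial_t+v-[\rho,\bar\rho])F_v &= 2\rho F_{v-1}, & RF_v &= (R\rho)F_{v-1} & &(-\ell<v\leq \ell),\\
(t\partial_t-v+[\rho,\bar\rho])F_v &= -2\bar\rho F_{v+1}, & LF_v &= -(L\bar\rho)F_{v+1} & &(-\ell\leq v<\ell).
\end{align*}
\end{proposition}

\subsection{The abelian terms} For $0 \neq \omega \in W(\R)$, write $\omega \geq 0$ if $\langle \omega,r(\tau)\rangle$ has no zero on $\cH_J$. For such $\omega$, define $\Wh^\ell_\omega$ by its components
\begin{equation}\label{eqn:W}\Wh_{\omega,v}(\exp(x+\mu E)a_th) = \int \zeta^{-v}\,\e(\langle \omega,x+th\xi(\zeta)\rangle)\,\frac{d\zeta}{\zeta} = 2\e(\langle\omega,x\rangle)\left(\frac{\alpha}{i|\alpha|}\right)^vK_v(4\pi t|\alpha|).\end{equation}
Here $\alpha = \langle \omega,h\rho\rangle$, and the integral is over the ray on which $i\zeta\alpha<0$. Note that the components do not depend on $\ell$. They satisfy the equations of Proposition \ref{prop:D}, by \eqref{eqn:CR} below and integration by parts. For $g \in H(\R)^0$, the formula shows that
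\begin{equation}\label{eqn:Wcov}\Wh^\ell_\omega(gg') = \nu(g)^{\ell+1}\Wh^\ell_{\omega'}(g'), \qquad \text{where } \langle \omega',x\rangle = \langle \omega,gx\rangle.\end{equation}

The main theorem of \cite{pollackQDS} says that a quaternionic function of moderate growth that transforms under $U(\R)$ by the character $\e(\langle \omega,x\rangle)$, $\omega \neq 0$, is a multiple of $\Wh^\ell_\omega$ if $\omega \geq 0$ and is zero otherwise. Let $\psi$ be the character of $\Q\backslash\A$ with $\psi_\infty = \e$. The Fourier coefficient of a modular form $\varphi$ for the character $\psi(\langle\omega,x\rangle)$ of $U(\A)$ is therefore
\[\varphi_\omega(g_fg_\infty) = a_\omega(g_f)\Wh^\ell_\omega(g_\infty), \qquad g_\infty \in G(\R)^0,\]
with $a_\omega$ locally constant, and zero unless $\omega \geq 0$. If $\varphi$ is cuspidal, then $a_\omega = 0$ unless $q(\omega)<0$; see \cite[section 3]{pollackAC}.

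\subsection{The Fock model}\label{subsec:Fock} Fix $m>0$. Let $\Omega$ be the Schr\"odinger representation of $U(\R)$. It acts by right translation on functions with $\phi(\exp(y+\mu E)u) = \e(m\mu)\phi(u)$ for $y \in \cY(\R)$, which we regard as functions on $\cX(\R)$. It extends to the Weil representation of $\Mt(\R)$, the pullback to $M(\R)$ of the metaplectic cover. We lift $n(x)$ and $m_y$ to $\Mt(\R)$ along one-parameter subgroups, so that
\begin{equation}\label{eqn:geom}\Omega(n(x))\phi(u) = \phi(n(x)^{-1}un(x)), \qquad \Omega(m_y)\phi(u) = y^{(3+n)/4}\phi(m_y^{-1}um_y).\end{equation}

Put $\rho_m = r(i)/\sqrt{16\pi m}$. Multiplying $n(i)\bar n(i/2)$ on the right by a suitable element of the torus $\{a_tm_y\}$ of $H(\C)$, we get a Cayley element $C$ with $Cw_0 = \rho_m$ and $Cw_3 = \bar\rho_m$. The elements
\[R_x = \Ad(C)n_x, \qquad L_y = \Ad(C)\bar n_y\]
span $\p^+$ and $\p^-$, respectively. By \eqref{eqn:rr}, $\langle Cw,Cw'\rangle = -\langle w,w'\rangle/2\pi im$, so $[\Omega(Cw),\Omega(Cw')] = \langle w,w'\rangle$.

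The hermitian form $[\Omega(w),\Omega(w)^*] = -2\pi im\langle \bar w,w\rangle$ is negative on $r(i)$ and positive on $r(-i)$. It is also positive on $\p^+r(i)$, by \eqref{eqn:rr} and the strict concavity of $\log N$ on the positive cone. Hence the Lagrangian $C(0,*,0,*)$ annihilates a Gaussian. We may therefore identify the corresponding Hermite functions with the polynomials in $z \in \C$ and $\beta \in J(\C)$, in such a way that
\begin{equation}\label{eqn:Fock}\Omega(C(a,b,c,d)) = az+\partial_b-(c,\beta)-d\partial_z.\end{equation}
Here $\partial_b$ is the derivative in $\beta$ in the direction $b$. Through their Hermite expansions, tempered distributions embed in the formal power series in $z$ and $\beta$. Taking commutators with \eqref{eqn:Fock} gives
\begin{equation}\label{eqn:FockRL}\Omega(R_x) = \partial_z\partial_x+(x,\beta^\#), \qquad \Omega(L_y) = -z(y,\beta)-(y,\partial^\#),\end{equation}
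where $\partial$ is the gradient in $\beta$. Similarly, we write $R = \sum_i R_{e_i}e_i$ for an orthonormal basis $\{e_i\}$ of $J(\R)$, so that $N(R)$ and $(y,R^\#)$ are elements of the commutative algebra $U(\p^+)$.

The preimage of $K_M$ acts on the Gaussian by a character $\delta$. Its square is the determinant on the space of creation operators, namely $\chi^{1-n}\det(\Ad|_{\p^+})^{-1}$. Let $j_\delta(h,\tau)$ be the square root of $j(h,\tau)^{1-n}\det(\partial(h\tau)/\partial\tau)^{-1}$ on $\Mt(\R) \times \cH_J$ with $j_\delta(\kappa,i) = \delta(\kappa)$. For an integer $p$, define the factor of automorphy
\[\jj_p = j^pj_\delta.\]
If $J = \Q$ or $J$ is an algebra of $3 \times 3$ hermitian matrices, the Jacobian is $j^{-2n/3}$, and so $\jj_p = j^{p+(3-n)/6}$. This gives the weights in the table of the introduction; for $J=\Q$, the factor $j$ is the cube of the usual one.

A function $f$ on $\Mt(\R)$ has \emph{type $p$} if $\jj_p(h,i)f(h)$ depends only on $\tau = hi$. This function of $\tau$ is holomorphic if and only if $\p^-f=0$. It is a polynomial of degree at most $r$ in $Y^{-1}$ with holomorphic coefficients if and only if every product of $r+1$ elements of $\p^-$ annihilates $f$ \cite{shimura}. In these cases we say that $f$ is holomorphic, respectively \emph{nearly holomorphic}.

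From now on $\lambda = \ell-(n-1)/2$. The next lemma is proved in subsection \ref{subsec:appL}.

\begin{lemma}\label{lem:comm} If $f$ has type $\ell+k$, then $N(R)f$ has type $\ell+k+2$, and
\[[L_y,N(R)^r]f = -r(\lambda+k+r)\,N(R)^{r-1}(y,R^\#)f.\]
\end{lemma}

\subsection{Nontrivial central character} The following functions play the role of the $K$-Bessel functions.

\begin{definition} For integers $v$ and $j \geq 0$, and for $s>0$, set
\[\cU_{v,j}(s) = \frac{(-1)^j}{j!}s^ve^{-s^2/2}\int_0^\infty e^{-s^2y}y^j(1+y)^{v-j-1}\,dy.\]
\end{definition}

\begin{lemma}\label{lem:U} One has
\begin{align*}
(s\partial_s-v+s^2)\cU_{v,j} &= 2s(j+1)\cU_{v+1,j+1}, & s\,\cU_{v-1,j}-(j+1)\cU_{v,j+1} &= \cU_{v,j} & &(j \geq 0),\\
(s\partial_s+v-s^2)\cU_{v,j} &= 2s\,\cU_{v-1,j-1}, & s\,\cU_{v+1,j}+\cU_{v,j-1} &= (v-j)\cU_{v,j} & &(j \geq 1).
\end{align*}
\end{lemma}
\begin{proof} The identities in the first line already hold for the integrands. Those in the second line follow from the integration by parts
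\[s^2\int_0^\infty e^{-s^2y}y^j(1+y)^{v-j}\,dy = \int_0^\infty e^{-s^2y}y^{j-1}(1+y)^{v-j-1}(j+vy)\,dy. \qedhere\]
\end{proof}

Let $\cS_\ell$ be the space of quaternionic functions $F$ of weight $\ell$ on $G(\R)^0$ that have moderate growth together with all their right derivatives, and that satisfy
\[F(\exp(y+\mu E)g) = \e(m\mu)F(g) \qquad (y \in \cY(\R),\ \mu \in \R).\]
We replace the variable $t$ by the variable $s$ defined by $t\rho = s\rho_m$. For $F \in \cS_\ell$ and $h \in \Mt(\R)$, define the tempered distribution
\[\Psi_v(s,h) = \Omega(h)^{-1}\big(u \mapsto F_v(ua_th)\big).\]

\begin{theorem}\label{thm:local} Let $F \in \cS_\ell$. There are unique smooth functions $f_k = f_k(F)$ on $\Mt(\R)$, $k \geq 0$, such that
\begin{equation}\label{eqn:Psi}\Psi_v(s,h) = \sum_{k \geq 0}\cU_{v,\ell+k+v}(s)\,z^{\ell+k+v}c_k(h;\beta), \qquad \sum_{k \geq 0} c_k\epsilon^k = e^{\epsilon(R_\beta+N(\beta))}\sum_{k \geq 0} f_k\epsilon^k.\end{equation}
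They have the following properties, where $f_k=0$ for $k<0$.
\begin{enumerate}
\item The function $f_k$ has type $\ell+k$ and satisfies $L_yf_k = (y,R^\#)f_{k-2}$. It is nearly holomorphic of degree at most $3k/2$.
\item The function $\widetilde f_k = \sum_r b_{k,r}N(R)^rf_{k-2r}$ is holomorphic of type $\ell+k$.
\item If $\lambda$ is not a negative integer, then $f_k$ is a linear combination of the $N(R)^r\widetilde f_{k-2r}$.
\end{enumerate}
\end{theorem}
\begin{proof} Right differentiation by $w \in W$ acts on $\Psi_v$ as $t\Omega(w)$, and right differentiation by $X \in \p^\pm$ acts as $X+\Omega(X)$. By \eqref{eqn:Fock} and \eqref{eqn:FockRL}, Proposition \ref{prop:D} becomes
\begin{align}
(s\partial_s+v-s^2)\Psi_v &= 2sz\Psi_{v-1} & &(v>-\ell),\label{eqn:1}\\
(s\partial_s-v+s^2)\Psi_v &= 2s\partial_z\Psi_{v+1} & &(v<\ell),\label{eqn:2}\\
(R_x+(x,\beta^\#))\Psi_v &= \partial_x(s\Psi_{v-1}-\partial_z\Psi_v) & &(v>-\ell),\label{eqn:3}\\
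(L_y-(y,\partial^\#))\Psi_v &= (y,\beta)(s\Psi_{v+1}+z\Psi_v) & &(v<\ell).\label{eqn:4}
\end{align}
Write $\Psi_v = \sum_j\Psi_{v,j}z^j$. Each coefficient of the power series $\Psi_{v,j}$ in $\beta$ is a pairing of $F_v$ with a Schwartz function, so it grows at most polynomially as $s \rightarrow \infty$.

Equations \eqref{eqn:1} and \eqref{eqn:2} only connect those $\Psi_{v,j}$ with a given value of $k = j-v-\ell$. By \eqref{eqn:2}, the member of such a chain with least $v$ determines the others. If $k<0$, this member has $j=0$ and $v>-\ell$. By \eqref{eqn:1} it is a multiple of $s^{-v}e^{s^2/2}$, so it vanishes.

If $k \geq 0$, the first two members of the chain have $v=-\ell$ and $v=1-\ell$. They satisfy a first order system of rank two, in which $s\partial_s$ acts by a matrix of trace $-1$. The Wronskian of two solutions is therefore a multiple of $s^{-1}$. By Lemma \ref{lem:U}, the $\cU_{v,j}$ give a rapidly decreasing solution. Its Wronskian with a solution of polynomial growth must vanish, so the two are proportional. We conclude that
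\[\Psi_{v,j}(s,h) = \cU_{v,j}(s)\,c_{j-v-\ell}(h;\beta)\]
for power series $c_k$ in $\beta$, with $c_k=0$ for $k<0$.

Again by Lemma \ref{lem:U}, with $k = j-v-\ell$,
\begin{equation}\label{eqn:contig} s\Psi_{v-1}-\partial_z\Psi_v = \sum_j \cU_{v,j}\,z^jc_{k+1}, \qquad s\Psi_{v+1}+z\Psi_v = \sum_j (v-j)\,\cU_{v,j}\,z^jc_{k-1}.\end{equation}
(In the second identity, the terms with $j=0$ vanish on both sides.) Substitute these in \eqref{eqn:3} and \eqref{eqn:4} with $v=0$. For all $k \geq -1$ we find
\begin{equation}\label{eqn:anomaly}\partial_xc_{k+1} = (R_x+(x,\beta^\#))c_k, \qquad (L_y-(y,\partial^\#))c_k = -(\ell+k)(y,\beta)c_{k-1}.\end{equation}
Put $f_k(h) = c_k(h;0)$. The first equation integrates to the formula for $c_k$ in \eqref{eqn:Psi}. The second, evaluated at $\beta=0$, then gives $L_yf_k = (y,R^\#)f_{k-2}$.

We have $\Psi_v(s,h\kappa) = \chi(\kappa)^v\Omega(\kappa)^{-1}\Psi_v(s,h)$, and $\Omega(\kappa)$ multiplies $z^j$ by $\chi(\kappa)^j\delta(\kappa)$ and preserves the degree in $\beta$. Hence $f_k$ has type $\ell+k$. Assign the degree $a+3k/2$ to an expression $R_{x_1}\cdots R_{x_a}f_k$. Then $L_y$ carries it to a combination of expressions whose degree is one less. This proves (1).

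By Lemma \ref{lem:comm},
\[L_y\widetilde f_k = \sum_{r \geq 1}\big(b_{k,r-1}-r(\lambda+k-r)b_{k,r}\big)N(R)^{r-1}(y,R^\#)f_{k-2r},\]
which is zero by \eqref{eqn:Pk}. This proves (2). Under the hypothesis of (3), every $b_{k,0}$ is nonzero, and (3) follows by induction on $k$.\end{proof}

\section{The Fourier expansion of the holomorphic forms}\label{sec:arch} By \eqref{eqn:sigma}, translation by $\sigma$ turns certain abelian Whittaker functions into elements of $\cS_\ell$. The goal of this section is to compute the $f_k$ for these elements. By definition, this means integrating a $K$-Bessel function against Hermite functions in $n+1$ variables. We avoid these integrals by comparing the weights $\ell$ and $\ell+1$.

\subsection{The functions $F^\ell_{T,d}$} For $T \in J(\R)$ and $d \in \R$, let $\omega = (m,0,-T,d)$. Then
\[\langle \omega,r(\tau)\rangle = mN(\tau)-(T,\tau)-d, \qquad q(\omega) = m(md^2-4N(T)).\]
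Let $\Lambda$ be the set of $(T,d)$ with $T \geq 0$ and $md^2 \leq 4N(T)$. It is the closure of the connected open set $\Lambda^\circ$ on which both inequalities are strict.

\begin{lemma}\label{lem:pos} One has $\omega \geq 0$ if and only if $(T,d) \in \Lambda$. In that case $|\langle \omega,hr(i)\rangle| \geq m|j(h,i)|^{-1}$ for all $h \in M(\R)$.\end{lemma}
\begin{proof} Suppose $\omega \geq 0$. For $X \in J(\R)$ and $Y>0$, the real cubic polynomial $x \mapsto \langle \omega,r(X+xY)\rangle$ has only real roots, and its leading coefficient is $mN(Y)$. So its absolute value at $x=i$ is at least $mN(Y)$. If $hi = X+iY$, then $|j(h,i)|^2N(Y)=1$ by \eqref{eqn:rr}, and the inequality follows. Taking $X=0$, the reality of the roots gives $(T,Y) \geq 0$ and $27mN(Y)d^2 \leq 4(T,Y)^3$ for every $Y>0$. Thus $T \geq 0$, and letting $Y = (T+\epsilon)^{-1}$ with $\epsilon \rightarrow 0$ gives $md^2 \leq 4N(T)$.

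Conversely, for $(T,d) = (m,0)$ we have $\langle\omega,r(\tau)\rangle = \frac{m}{2}(N(\tau-i)+N(\tau+i))$. This does not vanish on $\cH_J$, because $|N(\tau-i)|<|N(\tau+i)|$ there. The connected components of $\{q \neq 0\}$ are orbits of $H(\R)^0$, so $\omega \geq 0$ on all of $\Lambda^\circ$. Hurwitz's theorem extends this to $\Lambda$.\end{proof}

For $(T,d) \in \Lambda$, put
\[F^\ell_{T,d}(g) = \Wh^\ell_{(m,0,-T,d)}(\sigma g).\]
By \eqref{eqn:W} and Lemma \ref{lem:pos}, this function and all its derivatives in $g$, $T$ and $d$ have moderate growth, uniformly on bounded subsets of $\Lambda$. By \eqref{eqn:sigma} and \eqref{eqn:Wcov}, it lies in $\cS_\ell$ and satisfies
\[F^\ell_{T,d}(n(x)g) = \e((T,x))F^\ell_{T,d}(g), \qquad F^\ell_{T,d}(m_yg) = y^{3(\ell+1)/2}F^\ell_{yT,\,y^{3/2}d}(g).\]

Write $g^\ell_k(T,d;h) = f_k(F^\ell_{T,d})(h)$, and set $\nu_p = 3p/2+(3-n)/4$, so that $\jj_p(m_y,\tau) = y^{-\nu_p}$. From \eqref{eqn:geom} we get
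\begin{equation}\label{eqn:gcov} g_k^\ell(T,d;n(x)h) = \e((T,x))g_k^\ell(T,d;h), \qquad g^\ell_k(T,d;m_yh) = y^{\nu_\ell}g_k^\ell(yT,y^{3/2}d;h).\end{equation}
A nearly holomorphic function $f$ of type $p$ that transforms under $n(x)$ by $\e((T,x))$ has the form
\begin{equation}\label{eqn:nh} f(h) = \jj_p(h,i)^{-1}\e((T,\tau))\,Q(Y^{-1}), \qquad \tau = hi = X+iY,\end{equation}
for a polynomial $Q$. Set $\gamma(f) = Q(0)$, and $\gamma^\ell_k(T,d) = \gamma(g^\ell_k(T,d;\cdot))$. The polynomial attached to $g_k^\ell$ has bounded degree, so it is determined by finitely many values of $g_k^\ell$. Its coefficients are therefore continuous on $\Lambda$ and smooth on $\Lambda^\circ$.

\subsection{Changing the weight} Let $A \in \g \otimes \R$. For each $g$, the function $Y \mapsto B(A,\Ad(g)Y)$ is linear on $\mathcal{N}$. Hence we can lower the weight of a $\Vm_{\ell+1}$-valued function $F$ by setting
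\[(S_AF)(g)[p] = F(g)\big[B(A,\Ad(g)\,\cdot\,)\,p\big].\]
This operation preserves $K$-equivariance, and $S_A(F(\sigma\,\cdot\,)) = (S_{\Ad(\sigma)A}F)(\sigma\,\cdot\,)$.

Let $g = \exp(x+\mu E)a_th$ and $w \in W$. By Lemma \ref{lem:conic}, we have $B(E,\Ad(g)Y(\zeta)) = t^{-2}$ and $B(w,\Ad(g)Y(\zeta)) = t^{-2}\langle x+th\xi(\zeta),w\rangle$. In components, this says
\begin{equation}\label{eqn:S}(S_EF)_v = F_v, \qquad (S_wF)_v = \langle x,w\rangle F_v+t\langle h\rho,w\rangle F_{v-1}-t\langle h\bar\rho,w\rangle F_{v+1}.\end{equation}
Comparing with the integral in \eqref{eqn:W}, we see that $S_E\Wh_\omega^{\ell+1} = \Wh^\ell_\omega$, and that $-2\pi i\,S_w\Wh_\omega^{\ell+1}$ is the derivative of $\Wh_\omega^\ell$ with respect to $\omega$ in the direction $w$. Let $\nabla_c$ denote the derivative in $T$ in the direction $c$. By \eqref{eqn:sigma}, on $\Lambda^\circ$ we obtain
\begin{equation}\label{eqn:shift} S_EF^{\ell+1}_{T,d} = -\frac{1}{2\pi i}\frac{\partial}{\partial d}F^\ell_{T,d}, \qquad S_{w_3}F^{\ell+1}_{T,d} = -F^\ell_{T,d}, \qquad S_{(0,0,c,0)}F^{\ell+1}_{T,d} = \frac{1}{2\pi i}\nabla_cF^\ell_{T,d}.\end{equation}
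In particular, these three functions lie in $\cS_\ell$.

\begin{lemma}\label{lem:shift} Let $F = F^{\ell+1}_{T,d}$ with $(T,d) \in \Lambda^\circ$, and let $w \in \cY(\R)$. Write $C^{-1}h^{-1}w = (a',b',c',d')$. Then $f_k(S_EF) = f_{k-1}(F)$, and at the point $h$,
\[f_k(S_wF) = \langle h\rho_m,w\rangle f_k(F)-\frac{1}{2\pi im}\big(R_{b'}-(\ell+k)a'\big)f_{k-2}(F).\]
\end{lemma}
\begin{proof} The first assertion is immediate from \eqref{eqn:S} and \eqref{eqn:Psi}. For the second, note that $\Omega(w)$ is multiplication by $-2\pi im\langle x,w\rangle$. Also $d' = -2\pi im\langle h\rho_m,w\rangle$ and $a' = 2\pi im\langle h\bar\rho_m,w\rangle$. Thus if $\Psi_v$ belongs to $F$, the distribution belonging to $-2\pi im\,(S_wF)_0$ is
\[d'(s\Psi_{-1}-\partial_z\Psi_0)+a'(s\Psi_1+z\Psi_0)+(\partial_{b'}-(c',\beta))\Psi_0.\]
By \eqref{eqn:contig} in weight $\ell+1$, its coefficient of $z^{\ell+k}$ is $\cU_{0,\ell+k}(s)$ times
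\[d'c_k-(\ell+k)a'c_{k-2}+(\partial_{b'}-(c',\beta))c_{k-1}.\]
Now set $\beta=0$ and apply \eqref{eqn:anomaly}.\end{proof}

\subsection{The archimedean computation} Put $\eta = 2\pi i\sqrt{16\pi m}$, so that $\eta^2 = -64\pi^3m$.

\begin{theorem}\label{thm:arch} There is a nonzero constant $C_{\ell,m}$, independent of $k$, $T$ and $d$, such that for all $(T,d) \in \Lambda$ one has $\gamma_k^\ell(T,d) = C_{\ell,m}(\eta d)^k/k!$ and
\[\jj_{\ell+k}(h,i)\,\widetilde f_k(F^\ell_{T,d})(h) = C_{\ell,m}\,\eta^k\,P_k(d,N(T)/m)\,\e((T,\tau)).\]
\end{theorem}
\begin{proof} By continuity we may assume $(T,d) \in \Lambda^\circ$. Say that a function $f$ on $\Mt(\R)$ has \emph{order at most $\nu$} if
\[f(m_yh) = \e(y(T,\tau))\sum_{\mu \leq \nu}y^\mu f^{(\mu)}(h),\]
a finite sum with smooth coefficients. The function \eqref{eqn:nh} has order at most $\nu_p$, and its coefficient of $y^{\nu_p}$ is $\gamma(f)\jj_p(h,i)^{-1}$. If $f$ has order at most $\nu$, then $R_xf$ has order at most $\nu+1$, with top coefficient $2\pi i(T,R_x\tau)f^{(\nu)}$.

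Apply Lemma \ref{lem:shift} with $w=w_3$. Here $\langle h\rho_m,w_3\rangle = j(h,i)/\sqrt{16\pi m}$, and replacing $h$ by $m_yh$ multiplies $a'$ and $b'$ by $y^{-3/2}$. Since $g_{k-2}^{\ell+1}$ has type $\ell+k-1$, the last term in the lemma has order at most $\nu_{\ell+k}-2$. So \eqref{eqn:shift} gives
\begin{equation}\label{eqn:g1}\gamma_k^{\ell+1} = -\sqrt{16\pi m}\,\gamma_k^\ell.\end{equation}

Next take $w = (0,0,c,0)$. Here $\langle h\rho_m,w\rangle = -(c,\tau)\langle h\rho_m,w_3\rangle$, and $a'$ and $b'$ scale by $y^{-1/2}$. By \eqref{eqn:shift},
\[\frac{1}{2\pi i}\nabla_cg_k^\ell-(c,\tau)g_k^\ell = f_k(S_wF^{\ell+1}_{T,d})+(c,\tau)f_k(S_{w_3}F^{\ell+1}_{T,d}).\]
On the right, the two terms involving $g_k^{\ell+1}$ cancel, and what remains has order at most $\nu_{\ell+k}-1$. On the left, the coefficient of $y^{\nu_{\ell+k}}$ is a nonzero multiple of $\nabla_c\gamma_k^\ell$. Hence $\nabla_c\gamma^\ell_k=0$. The slices of $\Lambda^\circ$ with $d$ fixed are connected, so $\gamma_k^\ell$ is a function of $d$ alone.

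The identity for $S_E$, together with \eqref{eqn:g1}, gives
\[\frac{\partial}{\partial d}\gamma_k^\ell = -2\pi i\,\gamma_{k-1}^{\ell+1} = \eta\,\gamma^\ell_{k-1}.\]
By \eqref{eqn:gcov}, we have $\gamma_k^\ell(y^{3/2}d) = y^{3k/2}\gamma_k^\ell(d)$, so $\gamma^\ell_k(0)=0$ for $k>0$. Therefore $\gamma_k^\ell = C_{\ell,m}(\eta d)^k/k!$, where $C_{\ell,m}$ is the constant $\gamma^\ell_0$.

Suppose that $C_{\ell,m}=0$. If $g^\ell_{k-2}=0$, then $g_k^\ell$ is holomorphic and $\gamma(g_k^\ell)=0$, so $g_k^\ell=0$. By induction all the $g_k^\ell$ vanish. Then \eqref{eqn:Psi} forces $F^\ell_{T,d}=0$, which is false.

It remains to find the effect of $N(R)$ on $\gamma$. From the form of $C$, at $h=1$ we have $R_x\tau = c_0x$ for a scalar $c_0$. Compare the coefficients of $\epsilon^3$ in
\[\langle r(i),\exp(\epsilon R_x)r(i)\rangle = \epsilon^3N(x)\langle r(i),r(-i)\rangle.\]
By \eqref{eqn:rr}, the left side is $\epsilon^3c_0^3N(x)+O(\epsilon^4)$, so $c_0^3 = 8i$. Since $\nu_{p+2} = \nu_p+3$, the top coefficients at $h=1$ give
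\[\gamma(N(R)f) = (2\pi ic_0)^3N(T)\gamma(f) = -\eta^2\,\frac{N(T)}{m}\,\gamma(f)\]
for $f$ as in \eqref{eqn:nh}. Thus $\gamma(\widetilde f_k) = C_{\ell,m}\eta^kP_k(d,N(T)/m)$. As $\widetilde f_k$ is holomorphic, its polynomial $Q$ is constant, and the theorem follows.\end{proof}

\section{The Fourier--Jacobi expansion}\label{sec:global} We now combine the archimedean results to prove Theorem \ref{thm:introMain} and its corollaries. Let $\varphi$ be a modular form of weight $\ell$, and let $m$ be a positive rational number. Put
\[\varphi^m(g) = \int_{\Q\backslash\A}\psi(-m\mu)\varphi(\exp(\mu E)g)\,d\mu, \qquad \varphi^{m,\cY}(g) = \int_{\cY(\Q)\backslash\cY(\A)}\varphi^m(\exp(y)g)\,dy.\]
The representation $\Vm_\ell$ is real, and complex conjugation preserves the kernel of $D_\ell$. So $\bar\varphi$ is also a modular form, and $\varphi^{-m}$ is the conjugate of $(\bar\varphi)^m$. Nothing is lost by taking $m>0$.

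For a Schwartz--Bruhat function $\phi$ on $\cX(\A_f)$, define
\begin{align*}F_\phi(g_\infty) &= \int_{\cX(\A_f)}\varphi^{m,\cY}(\exp(x)g_\infty)\overline{\phi(x)}\,dx,\\ A_\phi(T,d) &= \int_{\cX(\A_f)}a_{(m,0,-T,d)}(\sigma\exp(x))\overline{\phi(x)}\,dx.\end{align*}
Both integrals are finite sums. The function $F_\phi$ lies in $\cS_\ell$, and $A_\phi$ is supported on the intersection of $\Lambda$ with a lattice.

\begin{theorem}\label{thm:hol} For every $k \geq 0$, the series
\[\Phi_k(\tau) = \sum_{T \geq 0}\Bigg(\sum_{md^2 \leq 4N(T)}A_\phi(T,d)\,P_k(d,N(T)/m)\Bigg)\e((T,\tau))\]
is a holomorphic modular form on $\cH_J$ with factor of automorphy $\jj_{\ell+k}$, for a congruence subgroup of $M(\Q)$. Precisely, $\jj_{\ell+k}(h,i)\widetilde f_k(F_\phi)(h) = C_{\ell,m}\eta^k\Phi_k(hi)$. The function $f_k(F_\phi)$ is a nearly holomorphic modular form, whose term of degree zero in $Y^{-1}$ is
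\[C_{\ell,m}\frac{\eta^k}{k!}\sum_{T,d}A_\phi(T,d)\,d^k\,\e((T,\tau)).\]
\end{theorem}
\begin{proof} Extend $\Omega$ to the adelic Weil representation, and for a Schwartz--Bruhat function $\phi'$ on $\cX(\A)$ let $\theta(uh;\phi') = \sum_{x \in \cX(\Q)}\Omega(u)\Omega(h)\phi'(x)$. For $\phi_\infty$ a Hermite function, consider
\begin{equation}\label{eqn:FJint}\int_{U(\Q)\backslash U(\A)}\varphi_v(ua_th)\,\overline{\theta(uh;\phi_\infty \otimes \phi)}\,du.\end{equation}
As a function of $h \in \Mt(\A)$, this is smooth, of moderate growth, and left invariant by $M(\Q)$. For $h \in \Mt(\R)$, unfolding the theta series shows that it is the hermitian pairing of $\phi_\infty$ with the distribution $\Psi_v(s,h)$ attached to $F_\phi$. Take $v=0$ and $\phi_\infty = z^{\ell+k}$. By \eqref{eqn:Psi}, we obtain a nonzero multiple of $f_k(F_\phi)$. Hence $f_k(F_\phi)$ and $\widetilde f_k(F_\phi)$ are automorphic for a congruence subgroup, lifted to $\Mt(\R)$ as usual for theta functions.

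Since $\sigma \in G(\Q)$, the formulas \eqref{eqn:sigma} give
\[\varphi^{m,\cY}(g) = \sum_{T \in J,\ d \in \Q}\varphi_{(m,0,-T,d)}(\sigma g), \qquad\text{and so}\qquad F_\phi = \sum_{T,d}A_\phi(T,d)F^\ell_{T,d}.\]
Thus the $T$-th Fourier coefficient of $F_\phi$ along the group $n(J(\R))$ is the finite sum $\sum_dA_\phi(T,d)F^\ell_{T,d}$. By \eqref{eqn:geom}, the map $F \mapsto f_k(F)$ commutes with left translation by $n(x)$, and hence with taking this Fourier coefficient. The two expansions now follow from Theorem \ref{thm:arch}. Translating \eqref{eqn:FJint} by an element of $\Mt(\A_f)$ replaces $\varphi$ and $\phi$ by translates, so the expansions at all other cusps are also supported on $T \geq 0$.\end{proof}

Let $U_0$ be an open compact subgroup of $U(\A_f)$ that fixes $\varphi$. The Schwartz--Bruhat functions on $\cX(\A_f)$ fixed by $U_0$ form a finite-dimensional space. Let $\mathcal{B}$ be an orthonormal basis of it.

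\begin{theorem}\label{thm:FJ} For $u \in U(\A)$, $t>0$ and $h \in \Mt(\R)$, one has the convergent expansion
\[\varphi^m_v(ua_th) = \sum_{\phi \in \mathcal{B}}\ \sum_{k \geq 0}\cU_{v,\ell+k+v}(s)\ \theta\big(uh;\ z^{\ell+k+v}c_{k,\phi}(h;\beta) \otimes \phi\big),\]
where $c_{k,\phi}$ is the polynomial in $\beta$ given by
\[c_{k,\phi}(h;\beta) = \sum_{0 \leq r \leq k}\frac{(R_\beta+N(\beta))^r}{r!}f_{k-r}(F_\phi)(h).\]
\end{theorem}
\begin{proof} The function $u \mapsto \varphi^m_v(ua_th)$ is smooth on the compact manifold $U(\Q)\backslash U(\A)/U_0$ and has central character $\psi(m\,\cdot\,)$. It is therefore the theta series of a Schwartz--Bruhat function. By the unfolding of \eqref{eqn:FJint}, it equals $\sum_\phi\theta(uh;\Psi_{v,\phi}(s,h) \otimes \phi)$, where $\Psi_{v,\phi}$ belongs to $F_\phi$. In particular $\Psi_{v,\phi}(s,h)$ is a Schwartz function, so its Hermite expansion converges unconditionally in the Schwartz space. Now substitute \eqref{eqn:Psi}.\end{proof}

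Together with Theorem \ref{thm:local}(3), these two theorems prove Theorem \ref{thm:introMain}. For the corollaries, we need to separate the terms in the sum over $d$. Choosing $\phi$ with small support and replacing $\varphi$ by a translate, we see that
\begin{equation}\label{eqn:sep}\sum_d\psi(-dx)\,a_{(m,0,-T,d)}(g_f)\,P_k(d,N(T)/m)\end{equation}
occurs as the $T$-th Fourier coefficient of some $\Phi_k$, for every $g_f \in G(\A_f)$ and $x \in \A_f$. Indeed, replacing $g_f$ by $\exp(xw_0)g_f$ multiplies $a_{(m,0,-T,d)}(g_f)$ by $\psi(-dx)$.

\begin{proof}[Proof of Corollary \ref{cor:introCusp}] Since $\varphi$ is cuspidal, $A_\phi(T,d)$ vanishes unless $md^2<4N(T)$, and then $T>0$. By \eqref{eqn:Psi}, each function \eqref{eqn:FJint} is on $\Mt(\R)$ a derivative of a combination of the $f_k(F_\phi)$. The same holds after translation by $\Mt(\A_f)$. So the Fourier expansion of \eqref{eqn:FJint} along $n(J)$ involves only positive definite $T$. The unipotent radical of each standard maximal rational parabolic subgroup of $M$ contains a line $n(\Q x)$ with $0 \neq x \geq 0$, and $(T,x)>0$ for these $T$. Thus \eqref{eqn:FJint} is cuspidal. The functions $\phi_\infty \otimes \phi$ span a dense subspace of $L^2(\cX(\A))$, which gives the first assertion.

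Now suppose that, for some $k$, the form $\Phi_k$ vanishes for all $m$, all $\phi$ and all translates of $\varphi$. By \eqref{eqn:sep} and linear independence of characters, $P_k(d,N(T)/m)=0$ whenever $a_{(m,0,-T,d)}$ is not identically zero. If $\varphi \neq 0$, some $a_\omega$ is nonzero, because $\varphi^0$ and every $\varphi^m$ are built from them. By \eqref{eqn:Wcov}, the set of such $\omega$ is stable under $M(\Q)$ and under positive rational scalars. It contains a point with $q(\omega) \neq 0$, so it is Zariski dense in $W$. Using $n(J)$ and the element of $M(\Q)$ that acts as $-1$, we can bring any $\omega$ with nonzero first coordinate to the form $(m,0,-T,d)$ with $m>0$. The resulting triples $(m,T,d)$ are then Zariski dense. This is impossible, since $P_k$ is a nonzero polynomial.\end{proof}

\begin{corollary}\label{cor:alg} The functions $a_\omega$, $\omega \neq 0$, are $\overline{\Q}$-valued if and only if the forms $\Phi_k$ have algebraic Fourier coefficients for all $k$ and $m$, all $\overline{\Q}$-valued $\phi$, and all $G(\A_f)$-translates of $\varphi$.\end{corollary}
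\begin{proof} One direction is clear from Theorem \ref{thm:hol}. For the other, take $k=0$ in \eqref{eqn:sep}. Finite Fourier inversion in $x$ shows that each $a_{(m,0,-T,d)}(g_f)$ is algebraic. Every nonzero $\omega$ is conjugate under $M(\Q)$ to an element of this form, and $a_{\gamma\omega}(\gamma g_f) = a_\omega(g_f)$ for $\gamma \in M(\Q)$.\end{proof}

\section{The next-to-minimal modular form}\label{sec:ntm} We end by specializing to $E_8$ in level one. Let $J_0 = H_3(\Theta_0)$, where $\Theta_0$ is Coxeter's order of octonions, and let $G(\widehat{\Z})$ be the corresponding product of hyperspecial subgroups, as in \cite{ganATM, pollackSO}. If $\varphi$ is fixed by $G(\widehat\Z)$, write $a(\omega) = a_\omega(1)$.

\begin{proof}[Proof of Theorem \ref{thm:introE8}] Take $m=1$ and $U_0 = U(\A_f) \cap G(\widehat\Z)$. The lattice $\Z \oplus J_0 \oplus J_0 \oplus \Z$ is self-dual, so the $U_0$-fixed vectors form a line, spanned by the characteristic function $\phi$ of $\cX(\widehat\Z)$. Since $\sigma \in G(\widehat\Z)$, we have $A_\phi(T,d) = a(1,0,-T,d)$. The group $M(\widehat\Z)$ normalizes $U_0$ and so preserves this line. By \eqref{eqn:FJint}, the form $\Phi_k$ of Theorem \ref{thm:hol} therefore has weight $\ell+k-4$ for $M(\Z) = E_7(\Z)$, up to a character. This group is generated by $n(J_0)$ and $\bar n(J_0)$ \cite{baily}, and these subgroups are generated by their commutators with $E_6(\Z)$. So the character is trivial. Cuspidality was proved with Corollary \ref{cor:introCusp}.\end{proof}

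For the minimal modular form \cite{ganATM}, which has weight $4$, the form $\Phi_0$ has weight $0$ and is constant. Now let $\theta_{ntm}$ be the next-to-minimal modular form of \cite{pollackSO}, which has weight $8$ and level one. Its Fourier coefficients of rank three and four vanish, by Savin's appendix to the published version of \cite{pollackSO}. For $0 \neq T \in J_0$, let $c(T)$ be the largest integer dividing $T$.

\begin{corollary} For $\varphi = \theta_{ntm}$, one has $\Phi_k=0$ for $k>0$, and
\[\Phi_0(\tau) = a(1,0,0,0)\Bigg(1+240\sum_{T \geq 0,\ \mathrm{rank}\, T=1}\sigma_3(c(T))\,\e((T,\tau))\Bigg).\]
That is, $\Phi_0$ is $a(1,0,0,0)$ times Kim's modular form of weight $4$.\end{corollary}
\begin{proof} The element $(1,0,-T,d)$ has rank at most two exactly when $d=0$ and $T^\#=0$. Since $P_k(0,0)=0$ for $k>0$, only $\Phi_0$ can be nonzero, and it is supported on $T$ of rank at most one. Each $T \geq 0$ of rank one is equivalent under $E_6(\Z)$ to $\mathrm{diag}(c(T),0,0)$ \cite{baily, kim}. So $\Phi_0$ is determined by its image under the twice iterated Siegel operator. This image is a modular form of weight $4$ for $\SL_2(\Z)$, and hence is a multiple of the Eisenstein series.\end{proof}

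\appendix
\section{Proofs of auxiliary results}
This appendix supplies the three proofs postponed in section \ref{sec:local}.

\subsection{The differential equations}\label{subsec:appD}

\begin{proof}[Proof of Lemma \ref{lem:conic}] We use the explicit $\mathfrak{sl}_2$-triple spanning $\mathfrak{s}$ from \cite[section 6]{pollackQDS}. Its semisimple element lies in $\g_{-2}+\g_0+\g_2$ and has nonzero component in $\g_{-2}$. Its two nilpotent elements lie in $\g_{-1}+\g_1$, and their components in $\g_{-1}$ are nonzero multiples of $[r(\pm i),E^-]$. Hence the $Y \in \mathcal{N}$ with $B(E,Y)=1$ form a curve $Y(\zeta) = \zeta Y_++Y_0+\zeta^{-1}Y_-$, whose component in $\g_{-1}$ is $[\xi(\zeta),E^-]$ with $\xi(\zeta) = c\zeta r(i)+c'\zeta^{-1}r(-i)$ and $cc' \neq 0$.

The element $Y(\zeta)$ lies in the minimal nilpotent orbit. Because $B(E,Y(\zeta))=1$, the Bruhat decomposition gives $Y(\zeta) = \Ad(\exp(\xi(\zeta)+\mu E))E^-$ for some $\mu \in \C$. Its Killing pairing with the grading element is $2\mu$. The grading element lies in $\p$, so $\mu=0$.

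Rescale $\zeta$ so that $c = |c'|>0$. Complex conjugation preserves the curve, which forces $c' = \pm c$. It has no fixed point, since a compact Lie algebra contains no nonzero nilpotent element. Therefore $c'=-c$.\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:D}] Both systems are invariant under left translation, so it suffices to compare them on $1$-jets at $g=1$. Each consists of $2\ell(2n+2)$ independent linear conditions. For the system in the statement, this is because the derivatives along $W$ on the right-hand sides are linearly independent. So it is enough to show that every jet satisfying the stated system is annihilated by $D_\ell$.

Let $f$ be a holomorphic function on a neighborhood in $U(\C)$ of the circle $\{\exp\xi(\zeta) : |\zeta|=1\}$. Extend it to an open cone in the minimal orbit by $f(c\Ad(u)E^-) = c^{-\ell-1}f(u)$. For $g$ near $1$, its Penrose transform is
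\[F(g)[p] = \frac{1}{2\pi i}\oint p(Y(\zeta))\,f(\Ad(g)Y(\zeta))\,\frac{d\zeta}{\zeta}.\]
Identify $\mathcal{N}$ with $\C^2/\pm 1$. Up to a constant, the integrand is a function of $b \in \C^2$ of degree $-2$ times the invariant form $b_1db_2-b_2db_1$. Hence $F$ is $K$-equivariant near $1$. The element of $\mathcal{N}$ corresponding to $b$ commutes with $b \otimes W' \subseteq \p$. Consequently, if $e_1,e_2$ is the standard basis of $\C^2$,
\[((e_1 \otimes w')F)[b_1p']+((e_2 \otimes w')F)[b_2p'] = 0\]
for all $w' \in W'$ and all polynomials $p'$ of degree $2\ell-1$ in $b$. This is the equation $D_\ell F=0$.

The components $F_v$ are Laurent coefficients of $\mathcal{F}(ua_th,\zeta) = f(u\exp(th\xi(\zeta))) = \sum_{v \in \Z}F_v\zeta^v$. For $w \in W(\C)$, right differentiation of $\mathcal{F}$ by $w-\frac12[w,\xi]$ has the effect of moving $\xi$ in the direction $w$. The operators $t\partial_t+\zeta\partial_\zeta$, $t\partial_t-\zeta\partial_\zeta$, $R$ and $L$ move $\xi$ in the directions $2\zeta\rho$, $-2\zeta^{-1}\bar\rho$, $\zeta R\rho$ and $-\zeta^{-1}L\bar\rho$. The last two of these commute with $\xi$. Therefore
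\begin{equation}\label{eqn:CR}\begin{aligned}(t\partial_t+\zeta\partial_\zeta-[\rho,\bar\rho])\mathcal{F} &= 2\zeta\,\rho\mathcal{F}, & R\mathcal{F} &= \zeta\,(R\rho)\mathcal{F},\\ (t\partial_t-\zeta\partial_\zeta+[\rho,\bar\rho])\mathcal{F} &= -2\zeta^{-1}\bar\rho\mathcal{F}, & \qquad L\mathcal{F} &= -\zeta^{-1}(L\bar\rho)\mathcal{F}.\end{aligned}\end{equation}
In other words, the $F_v$ satisfy the stated equations for all $v \in \Z$.

Finally, every jet satisfying the stated system comes from some $f$. Such a jet is determined by the values of $F_v$, $EF_v$, $t\partial_tF_v$, $RF_v$ and $LF_v$ for $|v| \leq \ell$, together with those of $\rho F_\ell$, $(R\rho)F_\ell$, $\bar\rho F_{-\ell}$ and $(L\bar\rho)F_{-\ell}$. The directions $E$, $\xi$, $\p^+\rho$ and $\p^-\bar\rho$ frame the normal bundle of the curve $\exp \xi(\zeta)$ in $U(\C)$. So at $g=1$ we may prescribe $\mathcal{F}$, $E\mathcal{F}$, $t\partial_t\mathcal{F}$, $R\mathcal{F}$ and $L\mathcal{F}$ to be arbitrary Laurent polynomials in $\zeta$. Their coefficients with $|v| \leq \ell$ give the first set of values. By \eqref{eqn:CR}, their coefficients with $|v| = \ell+1$ can be chosen to give the second.\end{proof}

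\subsection{The commutator formula}\label{subsec:appL}

\begin{proof}[Proof of Lemma \ref{lem:comm}] The group $K_M$ acts on $\p^+ \simeq J(\C)$ by similitudes of the norm. The multiplier is $\chi^{-2}$, because $R_x^3\rho_m = 6N(x)\bar\rho_m$. The transpose of a similitude is a similitude with the same multiplier, so $K_M$ acts on $N(R)$ by $\chi^{-2}$. This gives the first claim.

Write $R_i = R_{e_i}$ and $\kappa_i = [L_y,R_i] \in \k_M$, and let $N_i$, $N_{ij}$ be the partial derivatives of $N$. Then
\[[L_y,N(R)] = \sum_iN_i(R)\kappa_i+\frac12\sum_{i,j}N_{ij}(R)[\kappa_i,R_j].\]
We also have $\sum_jN_j(R)[\kappa_i,R_j] = -2d\chi(\kappa_i)N(R)$. Differentiate this polynomial identity with respect to $R_i$, sum over $i$, and use $[\kappa_i,R_j] = [\kappa_j,R_i]$. With $\tr$ the trace on $\p^+$, the result is
\[\sum_{i,j}N_{ij}(R)[\kappa_i,R_j] = -\sum_i(2d\chi+\tr)(\kappa_i)N_i(R).\]
On a function of type $\ell+k$, the algebra $\k_M$ acts by $-(\ell+k)d\chi-d\delta = -(\lambda+k)d\chi+\frac12\tr$. The traces cancel. Moreover $d\chi(\kappa_i) = (y,e_i)$, since $\bar n_yn_xw_0 = (x,y)w_0$. Hence
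\[[L_y,N(R)]f = -(\lambda+k+1)(y,R^\#)f.\]
Apply this to $N(R)^if$ for $0 \leq i<r$, and use $\sum_{i<r}(\lambda+k+2i+1) = r(\lambda+k+r)$.\end{proof}

\end{document}
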